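# A short variational proof of transverse instability for periodic waves of the generalized Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved that a spectrally stable periodic gKdV wave with $\{T,M,P\}_{a,E,c}\ne0$ and $\{T,M\}_{a,E}>0$ is unstable to long transverse perturbations in the generalized Zakharov–Kuznetsov equation. We prove this with one test function and one Rayleigh quotient, using only the hypothesis $\{T,M\}_{a,E}>0$. Under his other hypotheses, a short limiting argument recovers the long-wave growth rate. The same test function also gives a necessary and sufficient condition for co-periodic transverse instability.

## 1. The theorem

Let $f\in C^2$ and $F'=f$ with $F(0)=0$. A plane wave $u(x+ct)$ of
$$u_t=(u_{xx}+u_{yy})_x+f(u)_x$$
satisfies, for some constants $a$ and $E$,
$$u''+f(u)-cu=a,\qquad \tfrac12u'^2+F(u)-\tfrac c2u^2-au=E. \tag{1}$$

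As in [1], let $u$ be a nonconstant periodic solution with minimal period $T=2\ell$, minimum $u(0)=u_-$ and maximum $u(\ell)=u_+$. Then $u$ is even and $u'>0$ on $(0,\ell)$. At $0$ and $\ell$ we have $u'=0$ and $u''\neq0$. By the implicit function theorem and smooth dependence for ODEs, $u$ and $T$ are locally $C^2$ functions of $(a,E,c)$. Put
$$M=\int_0^Tu,\qquad P=\int_0^Tu^2,$$
$$\{T,M\}_{a,E}=T_aM_E-T_EM_a,\qquad \{T,M,P\}_{a,E,c}=\det\frac{\partial(T,M,P)}{\partial(a,E,c)}.$$

In the moving frame, $e^{-\mu t+iky}v(x)$ solves the linearized equation when
$$\big((L+k^2)v\big)'=\mu v,\qquad L=-\partial_x^2+q,\qquad q=c-f'(u). \tag{2}$$
Call $\mu$ a *periodic eigenvalue* if (2) has a nonzero $T$-periodic solution. Then $-\mu$ is also one, by the reflection $x\mapsto-x$.

A periodic eigenvalue belongs to the spectrum on $L^2(\mathbb R)$ as well. Indeed, for a smooth cutoff $\chi$, the normalized functions $\chi(x/n)v(x)$ form a Weyl sequence. A positive periodic eigenvalue therefore gives spectral instability to both co-periodic and localized perturbations. The wave is *spectrally stable for gKdV* if the spectrum at $k=0$ is purely imaginary.

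**Theorem.** *Suppose that $\{T,M\}_{a,E}>0$.*

**(a)** *There is $k_*>0$ such that (2) has a periodic eigenvalue $\mu(k)>0$ whenever $0<|k|<k_*$.*

**(b)** *Suppose also that there is no positive periodic eigenvalue at $k=0$, as is the case if $u$ is spectrally stable for gKdV. Then $\mu(k)\to0$ as $k\to0$. If moreover $\{T,M,P\}_{a,E,c}\ne0$, then this Jacobian is positive and*
$$\lim_{k\to0}\frac{\mu(k)^2}{k^2}=\frac{2\,\{T,M\}_{a,E}}{\{T,M,P\}_{a,E,c}}\int_0^Tu'^2 . \tag{3}$$

Part (a) is Johnson's main theorem [1, Theorem 1] with two hypotheses removed: spectral stability and $\{T,M,P\}_{a,E,c}\neq0$. Part (b) recovers the additional information in his proof, namely that the unstable pair leaves the origin linearly in $|k|$. The constant in (3) agrees with the normal form in [1, Lemma 2]. (The eigenvalue formula printed after that lemma in the arXiv version has $4$ in place of $2$.)

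## 2. Earlier work and what is new

Johnson's proof expands a $3\times3$ periodic Evans determinant in $(\mu,k)$. It imports from Bronski and Johnson [2] the variation of the monodromy matrix in $\mu$, the cubic term of the determinant at $\mu=0$, and its sign as $\mu\to\infty$.

A second route is Hamiltonian index theory. Under nondegeneracy assumptions, Bronski, Johnson and Kapitula [3] express the Morse index of $L$ on mean-zero functions through $T_E$ and $\{T,M\}_{a,E}$; see also [4]. This uses oscillation theory, the Floquet discriminant and a constrained eigenvalue count. Combined with a Hamiltonian–Krein index theorem such as that of [5], it can be used to obtain (a) in nondegenerate cases.

Natali [6] adapted the Lyapunov–Schmidt criterion of Rousset and Tzvetkov [7] to power nonlinearities with $a=0$. That method gives unstable modes near a nonzero critical wavenumber, rather than near $k=0$. For quadratic $f$, Biondini and Chernyavsky [8] derived growth rates from formal Whitham theory and checked them numerically.

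The proof below needs no Evans function, eigenvalue count, index theorem or bifurcation argument, and it uses no result from the cited papers. Its key step is identity (6), which I have not found in the literature. This identity turns the hypothesis directly into a test function of negative energy, with no case distinction on $T_E$.

The other ingredients are classical:

- Reduction to a Rayleigh quotient goes back to Vakhitov and Kolokolov [9]. Laedke and Spatschek [10] used variational principles for Zakharov–Kuznetsov solitons, and a related reduction for KdV-type problems appears in [11].
- The use of parameter derivatives of $u$, including the function $\psi$ in Section 4, is standard [2, 3].
- Related mass-constrained quadratic forms occur for thin-film and Cahn–Hilliard equations [12].

## 3. Proof of (a)

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,T)$, and set
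$$Q(g)=\int_0^T(g'^2+qg^2).$$
Let $X$ be the space of real, even, $T$-periodic $H^1$ functions of mean zero. Every mean-zero function in $H^1(0,\ell)$ extends by even reflection to an element of $X$. No boundary condition is needed, since corners at $0$ and $\ell$ are allowed.

### Step 1. The form $Q$ takes a negative value on $X$

For real $\alpha,\beta,\gamma$, put
$$\delta=\alpha\partial_a+\beta\partial_E,\qquad w=\delta u+\gamma u'.$$
Differentiating the two equations in (1) gives
$$Lw=-\alpha,\qquad u'w'-u''w=\beta+\alpha u. \tag{4}$$
Given $\alpha$ and $\beta$, choose $\gamma$ so that $\int_0^\ell w=0$. Since $\int_0^\ell u=M/2$, this condition reads
$$\tfrac12\delta M=u_+\,\delta\ell-\gamma(u_+-u_-). \tag{5}$$

Applying $\delta$ to $u'(0)=u'(\ell)=0$ gives
$$w'(0)=\gamma\,u''(0),\qquad w'(\ell)=(\gamma-\delta\ell)\,u''(\ell).$$
By (4), $u''w=-(\beta+\alpha u)$ at both endpoints. Also $\int_0^\ell wLw=-\alpha\int_0^\ell w=0$. Integrating by parts and then using (5), we get
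$$\int_0^\ell(w'^2+qw^2)=\big[ww'\big]_0^\ell=(\delta\ell-\gamma)(\beta+\alpha u_+)+\gamma(\beta+\alpha u_-)=\beta\,\delta\ell+\tfrac12\alpha\,\delta M.$$
Hence the even periodic extension $\widetilde w\in X$ of $w|_{[0,\ell]}$ satisfies
$$\boxed{\;Q(\widetilde w)=\begin{pmatrix}\alpha&\beta\end{pmatrix}A\begin{pmatrix}\alpha\\ \beta\end{pmatrix},\qquad A=\begin{pmatrix}M_a&M_E\\ T_a&T_E\end{pmatrix}.\;} \tag{6}$$

Since $\det A=-\{T,M\}_{a,E}<0$, the matrix $A$ has a negative real eigenvalue. Taking $(\alpha,\beta)$ to be a corresponding eigenvector gives $Q(\widetilde w)<0$. We can therefore define $k_*>0$ by
$$-k_*^2=\inf\{Q(g):g\in X,\ \|g\|=1\}. \tag{7}$$

### Step 2. A negative value of $Q$ gives a growing mode

Fix $0<|k|<k_*$, and put $B=L+k^2$ and $Q_k=Q+k^2\|\cdot\|^2$.

Since $Lu'=0$ and $u'>0$ on $(0,\ell)$, integration by parts gives Jacobi's identity
$$\int_0^\ell(z'^2+qz^2)=\int_0^\ell\Big(z'-\frac{u''}{u'}z\Big)^2\ge0,\qquad z\in C_c^\infty(0,\ell). \tag{8}$$
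By density, the left side is nonnegative on $H^1_0(0,\ell)$. Odd periodic functions vanish at $0$ and $\ell$, so the self-adjoint operator $B$ satisfies $B\ge k^2$ on odd periodic functions. On that space it has a bounded, positive definite inverse $G$.

For $g\in X$, the primitive $Ig(x)=\int_0^xg$ is odd and periodic. Thus the quadratic form
$$N(g)=\langle GIg,Ig\rangle$$
is continuous in the $L^2$ norm and positive for $g\ne0$.

We minimize $Q_k/N$ on the set
$$S=\{g\in X:\ \|g\|=1,\ Q_k(g)\le0\}.$$
On $S$ we have $\|g'\|^2\le\|q\|_\infty$. So a minimizing sequence has a subsequence that converges weakly in $H^1$ and strongly in $L^2$. By lower semicontinuity of $Q_k$, its limit $g$ lies in $S$ and is a minimizer. The minimum is negative by (7). Write it as $-\mu^2$ with $\mu>0$.

The form $Q_k+\mu^2N$ is nonnegative on all of $X$: by scaling where $Q_k\le0$, and trivially elsewhere. It vanishes at $g$, so its first variation at $g$ is zero. Put $h=\mu GIg$, and vary in the direction $\phi'\in X$, where $\phi$ is any smooth odd periodic function. Since $I\phi'=\phi$, we obtain
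$$\langle-(Bg)'+\mu h,\phi\rangle=0$$
in the sense of distributions. The distribution $-(Bg)'+\mu h$ is odd, so it vanishes. Together with $Bh=\mu Ig$, this gives
$$(Bg)'=\mu h,\qquad (Bh)'=\mu g.$$

Hence $v=g+h$ is a periodic solution of (2). It is nonzero because its even part is $g$. It is of class $C^3$ because $v'''=((q+k^2)v)'-\mu v$ and $q\in C^1$. This proves (a), and with it Johnson's theorem. ∎

## 4. Proof of (b)

Let $v=v_k$ be the real eigenfunction just constructed, rescaled so that $(v,v',v'')(0)$ is a unit vector. It has mean zero.

**The limit $k\to0$.** Pairing (2) with $v$ gives $\mu\|v\|^2=\frac12\int_0^Tq'v^2$, so $\mu(k)$ is bounded. Every sequence $k\to0$ therefore has a subsequence along which $\mu(k)\to\mu_0\ge0$ and the initial data converge. By continuous dependence for ODEs, $v_k\to v_0$ in $C^2[0,T]$. Here $v_0$ is a nonzero periodic solution of $(Lv_0)'=\mu_0v_0$ with mean zero. The hypothesis forces $\mu_0=0$. Hence $\mu(k)\to0$.

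By (4), the functions $u_a,u_E,u'$ are linearly independent solutions of the third-order equation $(Lv)'=0$. So $v_0=\delta u+\gamma u'$ for some $\alpha,\beta,\gamma$. Applying $\delta$ to $u(x+T)=u(x)$ gives
$$v_0(x+T)-v_0(x)=-u'(x)\,\delta T,$$
so $\delta T=0$. Then $\delta M=\int_0^Tv_0=0$. Since $A$ is invertible, $\alpha=\beta=0$. Thus $v_0=\gamma u'$ with $\gamma\neq0$.

**The rate.** Since $\{T,M\}_{a,E}\ne0$, we may use $(T,M,c)$ as parameters. Let a dot denote $\partial_c$ at fixed $T$ and $M$, and put $\psi=\dot u$. Then $\psi\in X$ and $L\psi=-u-\dot a$. By the chain rule for Jacobians,
$$-2\langle u',I\psi\rangle=2\langle u,\psi\rangle=\dot P=\frac{\{T,M,P\}_{a,E,c}}{\{T,M\}_{a,E}}.$$

Pair (2) with $u$ and with $I\psi$, and integrate by parts. Using $Lu'=0$ and $\int_0^Tv=0$, we find
$$\mu\langle v,u\rangle=-k^2\langle v,u'\rangle,\qquad \mu\langle v,I\psi\rangle=\langle v,u\rangle-k^2\langle v,\psi\rangle.$$
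Eliminating $\langle v,u\rangle$ gives
$$\frac{\mu^2}{k^2}\,\langle v,I\psi\rangle=-\langle v,u'\rangle-\mu\langle v,\psi\rangle.$$

Suppose $\dot P\ne0$. Along the subsequence, $v\to\gamma u'$ and $\mu\to0$, so $\mu^2/k^2\to2\|u'\|^2/\dot P$. This value does not depend on the subsequence, which proves (3). It is a nonzero limit of positive numbers, so $\dot P>0$ and therefore $\{T,M,P\}_{a,E,c}>0$. ∎

## 5. A complement: the sharp criterion

This section is not needed for the theorem. It settles, for co-periodic perturbations, the case $\{T,M\}_{a,E}<0$, on which Johnson's theorem gives no information.

For an arbitrary wave, define $k_*$ by (7) if the infimum there is negative, and set $k_*=0$ otherwise.

**Proposition.** *For $k\neq0$, problem (2) has a periodic eigenvalue off the imaginary axis if and only if $|k|<k_*$. Moreover, $k_*>0$ if and only if $\xi^{\mathsf T}A\xi<0$ for some $\xi\in\mathbb R^2$.*

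*Proof.* If $0<|k|<k_*$, Step 2 applies unchanged.

Let $|k|\ge k_*$. Even and odd functions are orthogonal for $Q_k$. By the definition of $k_*$ and (8), the Hermitian extension of $Q_k$ is therefore nonnegative on all periodic $H^1$ functions of mean zero. Suppose that $v$ is a periodic solution of $(Bv)'=\mu v$ with $\operatorname{Re}\mu\neq0$. Then $v$ has mean zero, and
$$0=\operatorname{Re}\int_0^T(Bv)'\,\overline{Bv}=(\operatorname{Re}\mu)\,Q_k(v).$$
So $v$ minimizes $Q_k$ among mean-zero functions, and $Bv$ is constant. Hence $\mu v=0$ and $v=0$. This proves the first assertion.

If $\xi^{\mathsf T}A\xi<0$ for some $\xi$, then $k_*>0$ by (6). Conversely, suppose that $\xi^{\mathsf T}A\xi\ge0$ for all $\xi$, and let $g\in X$. Since $u_-\ne u_+$, we can choose $\alpha,\beta$ so that $\beta+\alpha u=-u''g$ at both $0$ and $\ell$. Let $\widetilde w$ be the corresponding test function. By (4), the function $z=g-\widetilde w\in X$ vanishes at $0$ and $\ell$. Therefore
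$$\int_0^\ell(w'z'+qwz)=-\alpha\int_0^\ell z=0.$$
It follows from (6) and (8) that $Q(g)=Q(\widetilde w)+Q(z)\ge0$. Thus $k_*=0$. ∎

The action $K=\oint u'\,du$ satisfies $K_a=M$ and $K_E=T$, by differentiation under the integral sign. So $A$ is its Hessian in $(a,E)$ and is symmetric. When $\{T,M\}_{a,E}<0$, the matrix $A$ is therefore definite, with the sign of $T_E$. In that case the wave has a co-periodic transverse instability exactly when $T_E<0$.
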